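# Exact stability map and collapse of antidark solitons in the cubic-quintic nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solitons on a plane-wave background in the nonlinear Schrödinger equation with a defocusing cubic and a focusing quintic term. We obtain their stability map in closed form and find a second threshold, beyond which fast antidark solitons become unstable again. We prove that, for weak saturation, arbitrarily small perturbations drive every antidark soliton to collapse at a finite distance. We also prove that slow antidark solitons can be destroyed, by perturbations of the opposite sign, without ever collapsing.

## I. Introduction

A spatial soliton can serve as a self-induced waveguide only if it survives weak perturbations. When it does not, one needs to know what takes its place. The question is delicate in the cubic-quintic nonlinear Schrödinger (CQNLS) model of a saturable defocusing medium. The cubic term keeps a weak background stable, while the focusing quintic term can cause collapse even in one transverse dimension.

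This model has coexisting dark and antidark (bright on a pedestal) solitons [1,2]. Crosta, Fratalocchi and Trillo [1] mapped their stability numerically with the momentum criterion of Barashenkov [3]. They found a small island of stable antidark solitons near the cut-off velocity. In their simulations the unstable ones decayed into other antidark solitons or into dispersive shock waves, although earlier work had conjectured blow-up. They left the role of collapse open.

The momentum criterion is a theorem for waves slower than sound [4,5], and stationary waves without zeros are unstable [5,6]. These results give neither the sign of the momentum slope nor the fate of an unstable wave. That fate has been studied by formal asymptotics [7], while recent rigorous work concerns the stable waves (see [8] for a survey). Instability by blow-up is known for CQNLS solitons on a *zero* background [9]. On a finite background, a focusing cubic term alone cannot cause collapse [10]. We know of no proof, for any nonlinearity, that a soliton on a finite background is unstable by collapse. The usual variance argument fails there, because the excess intensity over the background has no definite sign.

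Here we improve on Ref. [1] in three ways.

(i) We find the stability map exactly. It has a second threshold near cut-off, which corrects the stable range quoted in [1]. The algebraic antidark soliton at cut-off, which lies outside the theory of [4,5], is exponentially unstable.

(ii) For weak saturation, we prove that every antidark soliton collapses under a generic small perturbation of one sign.

(iii) In an explicit parameter region, we prove that suitable perturbations of the other sign destroy the soliton without collapse.

## II. Dark-antidark solutions

We consider

$$iu_z+\tfrac12u_{xx}-|u|^2u+\tfrac{\alpha}{2}|u|^4u=0 \tag{1}$$

with background intensity $\rho_0$ and $0<a\equiv\alpha\rho_0<1$. The soliton velocity is $V$. By reflection we take $0\le V\le V_c=\sqrt{\rho_0(1-a)}$.

We measure $|u|^2$, $x$ and $z$ in units of $3/\alpha$, $\sqrt{\alpha/3}$ and $\alpha/3$, and remove the phase of the background. The background intensity becomes $\epsilon=a/3$ and the velocity becomes $v=V\sqrt{\alpha/3}$. With $\rho=|u|^2$, $\eta=\rho-\epsilon$ and $\sigma=1-a$, Eq. (1) reads

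$$iu_z+\tfrac12u_{xx}=W'(\eta)u,\qquad W=\tfrac12\eta^2(\sigma-\eta). \tag{2}$$

The energy and, for fields $u=re^{i\phi}$ without zeros, the renormalized momentum are

$$E=\int\left(\tfrac12|u_x|^2+W\right)dx,\qquad M=\int\eta\,\phi_x\,dx .$$

### A. Soliton solutions

Define

$$c^2=\epsilon\sigma,\quad \kappa^2=c^2-v^2,\quad b=1-4\epsilon,\quad \beta=1-2\epsilon,$$

$$D^2=b^2+4\kappa^2=\beta^2-4v^2,\quad \eta_{a,m}=\tfrac12(b\pm D),\quad \rho_{a,m}=\epsilon+\eta_{a,m}.$$

A soliton $u=A(x-vz)$, with $A=re^{i\phi}$, obeys

$$\phi_x=\frac{v\eta}{\rho},\qquad r_x^2=2U(r),\qquad U=W-\frac{v^2}{2}G=\frac{\eta^2(\eta_a-\eta)(\eta-\eta_m)}{2\rho}, \tag{3}$$

where $G(r)=\eta^2/\rho$. The antidark solution, with $\phi(0)=0$ and peak intensity $\rho_a$, is

$$\eta=\left[\frac1{\eta_a}+D\,\frac{\sinh^2\kappa x}{\kappa^2}\right]^{-1}. \tag{4}$$

Replacing $(\eta_a,D)$ by $(\eta_m,-D)$ gives the dark solution.

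Two limits of Eq. (4) will matter. For $a<3/4$, the *sonic* soliton $\eta=b/(1+b^2x^2)$ survives at the cut-off $v=c$. As $\epsilon\to0$, the whole antidark family tends to

$$Q=(1+x^2)^{-1/2},\qquad E(Q)=\frac\pi8,\qquad \int Q^4dx=\frac\pi2 .$$

Let $\theta=\arccos(-b/D)$. The slopes $M'=dM/dv$ of the antidark and dark families are (Appendix A)

$$M_a'=\theta-\frac{2\beta\kappa}{D^2},\qquad M_d'=M_a'-\pi . \tag{5}$$

### B. Perturbed solitons

We write $u=(A+w)(x-vz,z)$ with $w\in H^1(\mathbb R)$. The $H^1$ norm is denoted by $\|\cdot\|$, and $\langle f,g\rangle=\mathrm{Re}\int\bar fg\,dx$. Then

$$iw_z=Lw+\mathcal N(w),\qquad Lw=-\tfrac12w_{xx}+ivw_x+W'w+2W''\,\mathrm{Re}(\bar Aw)A, \tag{6}$$

with $\|\mathcal N(w)\|\le C\|w\|^2$ for $\|w\|\le1$.

This problem is locally well posed and conserves $E$ [11]. By Gronwall's inequality, a solution continues as long as $\max_x|u|$ stays bounded. *Collapse* means that $\max_x|u|$ becomes unbounded at a finite $z$.

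## III. Instability scenarios

We use the following theorem [4,5]. A soliton with $0<v<c$ is orbitally stable in the energy space if $M'<0$, and orbitally unstable if $M'>0$.

Since $\theta<\pi$ for $v<c$, Eq. (5) shows that all such dark solitons are stable, as found in [1]. For antidark solitons with $a\neq3/4$, the marginal condition reduces to

$$\frac{\sin y}{y}=\frac{4a-3}{3-2a},\qquad \frac{V^2}{\rho_0}=1-a-\frac{(3-4a)^2}{12a}\tan^2\frac y2,\qquad 0<y<2\pi. \tag{7}$$

Let $y_*\simeq4.4934$ be the first positive root of $\tan y=y$, and set

$$a_m=\frac{3(1+\cos y_*)}{4+2\cos y_*}\simeq0.6586 .$$

**Result 1 (stability map).** *The slope $M_a'$ is negative exactly in the following ranges.*

| Saturation | Stable velocities |
|---|---|
| $0<a\le a_m$ | none |
| $a_m<a<3/4$ | $V_1<V<V_2$, where $0<V_1<V_2<V_c$ are the two solutions of (7) |
| $a=3/4$ | $\sqrt{\rho_0(1/4-1/\pi^2)}<V<V_c$ |
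| $3/4<a<1$ | $V_1<V<V_c$, where $V_1>0$ is the only solution of (7) |

*Elsewhere $M_a'>0$, except at the marginal velocities and at one double zero for $a=a_m$.*

For $\alpha=0.7$ and $\rho_0=1$, the stable range quoted in [1] extends to the cut-off $V_c=0.5477$. Equation (7) gives $V_1\simeq0.4650$ and $V_2\simeq0.5470$, so the instability returns in a thin layer below cut-off.

Next we describe the onset of the instability. Let $T(z)$ be the propagator of $iw_z=Lw$.

**Result 2 (growing mode).** *Let $A$ be an antidark soliton with $M_a'>0$, the sonic one included. There are a rate $\lambda>0$, a mode $\psi$ with $-iL\psi=\lambda\psi$ and $\mathrm{Re}\,\psi(0)=1$, and a bounded real-linear functional $\Gamma:H^1\to\mathbb R$ with $\Gamma(\psi)=1$, such that*

$$\|T(z)w-\Gamma(w)e^{\lambda z}\psi\|\le C(1+z)\|w\|,\qquad z\ge0. \tag{8}$$

*There are also constants $K,s_0>0$ with the following property. Fix $\Lambda>0$ and $0<s\le s_0$. Under Eq. (6), every sufficiently small $w_0$ with $\|w_0\|<\pm\Lambda\Gamma(w_0)$ reaches a state with*

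$$\|w\mp s\psi\|\le Ks^2\quad\text{at}\quad z=\lambda^{-1}\ln(1/\|w_0\|)+O(1). \tag{9}$$

At that point the peak intensity is $\rho_a\pm2s\sqrt{\rho_a}+o(s)$, however small $w_0$ was, so the soliton is orbitally unstable. Equation (8) also excludes oscillatory instabilities.

For $v<c$ the existence of a real growing mode is known [5,6]. What we add is the sonic case and estimates that are uniform as $a\to0$. Power-law solitons of this model had been reported stable on numerical grounds [12]. By Result 2, the antidark one is unstable for every $a<3/4$.

Our main result describes what follows when the peak starts to grow.

**Result 3 (collapse).** *There is $a_0>0$ such that the following holds for all $0<\alpha\rho_0<a_0$, all $0\le V\le V_c$ and all $\Lambda>0$. If $w_0$ is sufficiently small and $\|w_0\|<\Lambda\Gamma(w_0)$, the solution with input $A+w_0$ collapses at*

$$z_c=\lambda^{-1}\ln(1/\|w_0\|)+O(1).$$

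Thus, for any shape $w_1$ outside the hyperplane $\Gamma=0$, one of the two inputs $A\pm\delta w_1$ collapses for all small $\delta>0$. No symmetry or finite variance is required of $w_1$.

The other sign can behave quite differently. Consider the two conditions

$$v\le a-\tfrac12, \tag{10}$$

$$M_a<\pi\epsilon\quad\text{and}\quad E(A)<E_*\equiv\int_{\eta_m}^{\eta_a}|\eta|\sqrt{\frac{\sigma-\eta}{\epsilon+\eta}}\,d\eta . \tag{11}$$

Condition (10) covers all velocities when $a\ge3/4$. Condition (11) holds for every $a$ on an interval of velocities $0\le v<v_*(a)$.

**Result 4 (decay without collapse).** *Let $M_a'>0$, and assume (10) or (11). The shapes $w_1$ with $\langle Lw_1,w_1\rangle<0$ and $\Gamma(w_1)>0$ form a nonempty open cone. For each of them and all small $\delta>0$, the solution with input $A-\delta w_1$ exists for all $z$ and satisfies $|u|^2<\rho_a$ everywhere. Under (11), the solution with input $A+\delta w_1$ keeps $\max_x|u|^2>\rho_a$ as long as it exists.*

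Both solutions leave the soliton, by Eq. (9). Result 4 applies to three of the four unstable solitons simulated in [1], namely $(\alpha,V)=(0.7,0)$, $(0.7,0.4)$ and $(0.1,0)$ with $\rho_0=1$.

For $a<a_0$ and $v<v_*(a)$, Results 3 and 4 apply together. Then $A+\delta w_1$ collapses, while $A-\delta w_1$ stays bounded forever.

## IV. Conclusions

We have reduced the stability map of the dark-antidark family to one elementary equation and proved that the sonic antidark soliton is unstable. For weak saturation, all antidark solitons are unstable by collapse, and the slow ones lie on the boundary between collapsing and bounded evolution. The conjectured blow-up and a decay without blow-up, as seen in [1], can therefore start from the same soliton. In an experiment or a simulation seeded by noise, the outcome should depend on the sign of the noise component along the growing mode.

Several questions remain open. Our proof gives no numerical value of $a_0$, and does not show collapse at stronger saturation. Result 4 does not identify the final state, so the shock fans of [1] remain a numerical finding. We have not treated the marginal velocities or the endpoints of the dark family.

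## Appendix A: Momentum and stability map

Put $\eta=(b+D\cos t)/2$. By Eq. (3), $|\eta|\,dx=|dt|/2$ on each half of a soliton. The antidark soliton covers $0<t<\theta$, and the dark one covers $\theta<t<\pi$. For $0<v<c$,

$$M_a=v\int_0^\theta\left(1-\frac{2\epsilon}{\beta+D\cos t}\right)dt=v\theta-\epsilon\vartheta,\qquad M_d=M_a-\pi(v-\epsilon),$$

where

$$De^{i\theta}=-b+2i\kappa,\qquad \epsilon De^{i\vartheta}=2\kappa^2-\epsilon b+2iv\kappa .$$

Closed forms of this kind are known for cubic-quintic dark solitons [13]. Using $d\kappa/dv=-v/\kappa$, we find

$$\theta'=\frac{2bv}{\kappa D^2},\qquad \epsilon\vartheta'=\frac{2(\beta\kappa^2+bv^2)}{\kappa D^2}.$$

This gives Eq. (5). At $v=0$ we have $D=\beta$, so $M_a'=\theta-\sin\theta>0$. For the sonic soliton, the limiting value is $M_a'=\pi$.

For $b\ne0$, set $y=2\theta$ and $\gamma=b/\beta=(3-4a)/(3-2a)$. Since $\sin y=-4b\kappa/D^2$,

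$$M_a'=\frac{y}{2\gamma}\left(\gamma+\frac{\sin y}{y}\right),\qquad v^2=c^2-\frac{b^2}{4}\tan^2\frac y2 ,$$

which yields Eq. (7). At $v=0$ the variable $y$ equals $y_0=2\arccos(-\gamma)$.

*Case $b>0$.* As $v$ goes from $0$ to $c$, $y$ increases from $y_0>\pi$ to $2\pi$. On $[\pi,2\pi]$, the function $-\sin y/y$ rises from zero to its maximum $-\cos y_*\simeq0.2172$ at $y_*$, and then falls to zero. It therefore exceeds $\gamma$ on an interval $(y_1,y_2)$ exactly when $a>a_m$. For $a\ge a_m$ we have $\gamma<1/2$, so $y_0<4\pi/3<y_*$. Since $M_a'(0)>0$, it follows that $y_0<y_1$. Both roots are thus attained at velocities in $(0,c)$.

*Case $b<0$.* Now $-1<\gamma<0$, and $y$ decreases from $y_0<\pi$ to $0$. Hence $\sin y/y$ increases to $1$, and $M_a'$ changes sign exactly once.

*Case $b=0$.* Here $c=1/4$ and $M_a'=\pi/2-1/(4\kappa)$. This completes the proof of Result 1.

## Appendix B: The growing mode

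We include the limiting case $\epsilon=v=0$, $A=Q$. The construction of the eigenvalue follows the classical reduction to two self-adjoint operators [14].

**1. The quadratic form.** For fields without zeros,

$$E-vM=\int\left[\tfrac12r_x^2+U(r)+\tfrac12\rho\,(\phi_x-v\eta/\rho)^2\right]dx. \tag{B1}$$

Write $w=(h+ir\varphi)e^{i\phi}$ and $\xi=\varphi_x-2v\epsilon h/r^3$. The second variation of (B1) at $A$ is

$$2\langle Lw,w\rangle=\mathcal F(h,\xi)\equiv\langle\mathcal Kh,h\rangle+\int\rho\,\xi^2,\qquad \mathcal K=-\partial_x^2+U''(r).$$

We have $\mathcal Kr_x=0$, and $r_x$ vanishes only at $x=0$. For smooth $h$ with compact support away from $0$, this gives $\langle\mathcal Kh,h\rangle=\int r_x^2[(h/r_x)_x]^2\ge0$. By density,

$$\ell(w)\equiv\mathrm{Re}\,w(0)=0\quad\Longrightarrow\quad\langle Lw,w\rangle\ge0. \tag{B2}$$

On the other hand, $|r_x|$ makes the form of $\mathcal K$ vanish, while $\mathcal K|r_x|$ is a nonzero multiple of a delta function. Adding a small even bump gives an even $h_0$ with $\langle\mathcal Kh_0,h_0\rangle<0$.

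Let $X$ be the real space of $L^2$ functions with $\overline{w(-x)}=w(x)$. Both $L_+=L$ and $L_-=-iLi$ act in $X$, and $B=L_+-L_-$ is bounded. With $w=p+iq$ and $p,q\in X$, the linearized equation becomes

$$p_z=L_-q,\qquad q_z=-L_+p .$$

Since $\ell(iq)=0$, we have $L_-\ge0$. If $L_-q=0$, both terms of $\mathcal F$ vanish for $w=iq$. The odd function $h$ is then a multiple of $r_x$, and $w$ is a combination of $A_x$ and $iA$. Hence $\ker L_-$ is spanned by $iA_x$, together with $Q$ when $\epsilon=0$.

**2. A negative direction orthogonal to $\ker L_-$.** For $\epsilon=0$, take $Q/2+xQ_x$. It is orthogonal to $Q$ and $iQ_x$. It is a negative direction because $E(k^{1/2}Q(kx))=\frac\pi8[1-(k-1)^2]$.

For $\epsilon>0$, the orthogonality condition is

$$\delta M(h,\xi)\equiv2\langle w,-iA_x\rangle=\int\left[vG'(r)h+\eta\xi\right]dx=0 .$$

Both $\mathcal F$ and $\delta M$ are continuous on even pairs $(h,\xi)\in H^1\times L^2$. Pairs that come from smooth, compactly supported $w\in X$ are dense in this space, and hence also in the hyperplane $\delta M=0$. It suffices to find one even pair with $\delta M=0$ and $\mathcal F<0$.

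Differentiating $r_{xx}=U'(r)$ in $v$ gives $\mathcal Kr_v=vG'$. The pair $e=(r_v,\eta/\rho)$ therefore satisfies $\mathcal F(e,\cdot)=\delta M$, for the bilinear form of $\mathcal F$, and $\delta M(e)=M_a'$. With $n=(h_0,0)$, the pair $n-e\,\delta M(n)/M_a'$ has $\delta M=0$ and

$$\mathcal F=\mathcal F(n)-\delta M(n)^2/M_a'<0 .$$

In the sonic case $r_v$ does not decay, and we truncate it. A similar truncation is used on a zero background in [15]. Equation (4) and the inequality $t\cosh t-\sinh t\le\sinh^3t$, for $t\geq0$, show that $r_v$ is bounded uniformly as $v\to c$. Also $G+|G'|\le C/(1+x^2)$. Dominated convergence gives $\delta M(e)=\pi$ at $v=c$.

At that velocity $U''=O(x^{-2})$ and $r_{vx}=O(|x|^{-3})$, so the integrations by parts above remain valid. Cutting $r_v$ off smoothly at $|x|\sim R$ changes $\mathcal F(e)$, $\mathcal F(e,n)$ and $\delta M(e)$ by amounts that vanish as $R\to\infty$. The same construction then applies.

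**3. The eigenvalue.** On the domain of $L_-$, consider the form

$$g\mapsto\langle L_+L_-^{1/2}g,L_-^{1/2}g\rangle=\|L_-g\|_2^2+\langle BL_-^{1/2}g,L_-^{1/2}g\rangle .$$

It is closed and bounded below. By the spectral theorem, the vectors $L_-^{1/2}g$ are $H^1$-dense in $H^1\cap(\ker L_-)^\perp$. Step 2 thus shows that the form takes a negative value. By (B2), it is nonnegative on a hyperplane.

The negative spectral subspace of the associated operator is therefore one-dimensional. It is spanned by an eigenvector $g$ with eigenvalue $-\lambda^2$. Put $p=L_-^{1/2}g$. The weak eigenvalue equation gives, in turn, $L_-g\in H^1$, $p\in H^2$, $L_-^{1/2}L_+p=-\lambda^2g$ and $L_-L_+p=-\lambda^2p$.

With $q=-L_+p/\lambda$, the functions $\psi_\pm=p\pm iq$ satisfy $-iL\psi_\pm=\pm\lambda\psi_\pm$. Since $\langle Lp,p\rangle<0$, (B2) lets us normalize $\ell(p)=1$. Set $\psi=\psi_+$.

**4. The linear bound.** We have $\langle L\psi_\pm,\psi_\pm\rangle=0$ and $\langle L\psi_+,\psi_-\rangle=2\langle Lp,p\rangle<0$. Define

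$$\Gamma_\pm(w)=\frac{\langle L\psi_\mp,w\rangle}{\langle L\psi_+,\psi_-\rangle},\qquad \Gamma=\Gamma_+,\qquad w^c=w-\Gamma_+(w)\psi_+-\Gamma_-(w)\psi_- .$$

The linear flow preserves this splitting and the form of $L$. The form is nonnegative on the vectors $w^c$. Otherwise $p$ and some $w^c$ would span a negative plane, contrary to (B2).

The Cauchy–Schwarz inequality for this nonnegative form gives, for any $f\in H^1$,

$$|\langle Lw^c(z),f\rangle|=|\langle Lw^c(z),f^c\rangle|\le C\|w(0)\|\,\|f\| .$$

So $w^c_z$ is bounded in $H^{-1}$, and $\|w^c\|_{H^{-1}}\le C(1+z)\|w(0)\|$. By interpolation, $\|w\|^2\le C\langle Lw,w\rangle+C'\|w\|_{H^{-1}}^2$. Applying this to $w^c$ gives Eq. (8). In particular, the simple eigenvalue $\lambda$ is the only spectrum of $-iL$ in the open right half-plane.

**5. Nonlinear growth.** By Eq. (8), after a fixed distance that depends on $\Lambda$, sufficiently small data satisfy $\|w\|\le2\|\psi\|\,|\Gamma(w)|$, with the sign of $\Gamma$ unchanged. Restart there, and put $\delta=\Gamma(w(0))$ and $t=\delta e^{\lambda z}$.

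Since $\|T(z)\|\le Ce^{\lambda z}$, Duhamel's formula and a continuity argument give

$$\|w\|\le C|t|,\qquad\|w-T(z)w(0)\|\le Ct^2\qquad\text{while }|t|\le s_0 .$$

At $|t|=s$ we also have $\|T(z)w(0)-t\psi\|\le C(1+z)|\delta|$, which vanishes as $\delta\to0$. This proves Eq. (9) and Result 2.

**6. Uniformity as $\epsilon\to0$.** By Eqs. (3) and (4), $0<\eta\le C/(1+x^2)$, $|\phi_x|\le v\le\sqrt\epsilon$ and $|A_x|^2=2W\le\eta^2$. Hence, uniformly in $0\le v\le c$,

$$A\to Q\ \text{in }W^{1,\infty},\qquad \eta\to Q^2\ \text{in }L^2,\qquad E(A)\to\pi/8 .$$

The operator $-iL$ differs from its limit by $v\partial_x$ and by coefficients that are small in $W^{1,\infty}$. Its resolvent on $H^1$ therefore converges in norm, and so does the spectral projection near the simple eigenvalue $\lambda_0$ of the limit [16]. Thus $\lambda\to\lambda_0$ and $\psi\to\psi_0$ in $H^1$, where $\psi_0$ is the growing mode of $Q$. Since $\psi_-(x)=\overline{\psi(-x)}$, the constants $C$, $K$ and $s_0$ are uniform for small $\epsilon$.

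## Appendix C: Collapse

We combine a localized variance, as in Ogawa and Tsutsumi [17], with a lower bound on the flow energy obtained from the derivative of the variance, as in Duyckaerts and Roudenko [18]. To handle the background we use a whole family of compactly supported weights. Each variance is then nonnegative, and together they control the local power everywhere outside the core.

Let $j=\mathrm{Im}(\bar uu_x)$ and $Y=\int\eta^2dx$. We set $j^2/\rho=0$ where $u=0$.

**1. An inequality.** Let $\mu=\sup\eta$. Every level between $0$ and $\mu$ is crossed at least twice, so

$$2E+(\mu-\sigma)Y-\int\frac{j^2}{\rho}=\int\left[r_x^2+\eta^2(\mu-\eta)\right]dx\ge2\int_0^\mu\eta\sqrt{\frac{\mu-\eta}{\epsilon+\eta}}\,d\eta\ge\frac\pi4\mu^2-\frac\pi2\epsilon\mu . \tag{C1}$$

The last step uses $(1+\epsilon/\eta)^{-1/2}\ge1-\epsilon/(2\eta)$. Maximizing the resulting bound on $\int j^2/\rho$ over $\mu$ gives

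$$\int\frac{j^2}{\rho}\le\frac1\pi\left(Y-\frac{\pi b}{2}\right)^2+2E-\frac\pi4(b^2-\epsilon^2). \tag{C2}$$

For $\epsilon=0$ this is a form of Nagy's inequality [19].

Now apply (C1) with $\epsilon=0$ to $u=Q+tp$. Then $\mu=1+2t+o(t)$ and $Y=\pi/2+tY_1+O(t^2)$, where

$$Y_1=4\int Q^3\,\mathrm{Re}\,p=4\int Q^3\,\mathrm{Re}\,\psi_0 .$$

The terms of order $t^2$ give $2\langle Lp,p\rangle+2Y_1-\pi\ge0$. Hence $Y_1>0$.

**2. The weights.** Fix two nonnegative, smooth, compactly supported functions $\chi_0$ and $\zeta$ with these properties:

- $\chi_0=x^2$ for $|x|\le1$, and $\chi_0\ge1$ for $1\le|x|\le3$.
- $\chi_0''\le2$ everywhere, and $\chi_0''\le1$ for $|x|\ge2$.
- $\zeta$ is supported in $(-1,1)$, $\zeta''\le1$, and $\zeta\ge\gamma_0$ on $[-\frac12,\frac12]$ for some $0<\gamma_0\le1$.

For $R\ge2$ and $|x_0|\ge3$, put

$$\chi=R^2\left[\chi_0(x/R)+\zeta(x/R-x_0)\right],\qquad \omega=2-\chi''\ge0,\qquad I=\int\chi\rho\,dx\ge0 .$$

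All constants below are independent of $R$, $x_0$, $\epsilon$ and $v$.

The function $\omega$ vanishes for $|x|\le R$. A nonnegative function with $f''\le k$ satisfies $f'^2\le2kf$. Hence $\chi'^2\le4\chi$, and $\sqrt\omega$ has Lipschitz constant at most $C/R$.

Let $m$ be the supremum of $\int_J\rho$ over unit intervals $J\subset\{|x|\ge R\}$. On each such interval, some weight is at least $\gamma_0R^2$. Therefore

$$m\le\frac{\sup_{x_0}I}{\gamma_0R^2}. \tag{C3}$$

Equation (2) has the local conservation laws

$$\rho_z+j_x=0,\qquad j_z+\partial_x\left[|u_x|^2+c^2\eta+(\sigma-\tfrac12)\eta^2-\eta^3-\tfrac14\eta_{xx}\right]=0 .$$

They give $I_z=\int\chi'j$ and

$$I_{zz}=4E-Y-\int\omega\left[|u_x|^2+(\sigma-\tfrac12)\eta^2-\eta^3\right]+\int\left(c^2\chi''-\tfrac14\chi''''\right)\eta . \tag{C4}$$

**3. The state after the linear stage.** We first choose $R$ large and set $s=R^{-5/4}$. We then take $\epsilon$ small, and finally $w_0$ small. The symbol $o(1)$ denotes terms that vanish in these last two limits at fixed $R$, uniformly in $v$ and $x_0$.

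By Eq. (9) and step 6 of Appendix B, we may shift the origins of $x$ and $z$ so that

$$u(0)=A+s\psi_0+\tilde w,\qquad\|\tilde w\|\le2Ks^2,\qquad E=\pi/8+o(1).$$

The weight obeys $\chi\le C\min(x^2,R^2)$ and $|\chi'|\le CR$, and its support has length at most $CR$. The current of $A$ is $v\eta$. It follows that

$$I(0)\le C(\epsilon R^3+R+R^2s^2),\qquad Y(0)=\frac\pi2+sY_1+O(s^2)+o(1),$$

$$I_z(0)=s\int\chi'j_1+O(Rs^2)+o(1),\qquad j_1=Q\,\mathrm{Im}\,\psi_{0x}-Q_x\,\mathrm{Im}\,\psi_0 .$$

To evaluate $\int\chi'j_1$, linearize (C4) about $Q$ along $e^{\lambda_0z}\psi_0$. The first variation of $E$ vanishes. The variations of the last two integrals tend to zero as $R\to\infty$, since they pair fixed $L^1$ functions with bounded weights supported in $|x|\ge R$. Thus $\lambda_0\int\chi'j_1\to-Y_1$, uniformly in $x_0$.

Since $Rs=R^{-1/4}$ is small, there are constants $C_1,c_1>0$ such that, for every weight,

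$$I(0)\le C_1R,\qquad I_z(0)\le-c_1R^{-5/4},\qquad Y(0)\ge\frac\pi2+c_1R^{-5/4}. \tag{C5}$$

**4. Continuation.** Set $C_2=C_1/\gamma_0$ and $c_2=\frac{c_1}{6}\sqrt{\pi/C_1}$. We claim that

$$m\le\frac{2C_2}{R},\qquad Y\ge\frac\pi2+c_2R^{-7/4} \tag{C6}$$

as long as the solution exists. Both $m$ and $Y$ are continuous in $z$. Both inequalities are strict at $z=0$, by (C3) and (C5). Suppose that they hold on $[0,z_1]$.

Let $\eta^+=\max(\eta,0)$, so that $\eta^+\le\rho$ and $|\eta^+_x|\le2|u||u_x|$. On a unit interval $J\subset\{|x|\ge R\}$, a function is bounded by its mean plus its total variation. This gives

$$\sup_J\sqrt\omega\,\eta^+\le\|\sqrt\omega\,\eta\|_{L^2(J)}+\frac CR\|\eta\|_{L^2(J)}+2\sqrt m\,\|\sqrt\omega\,u_x\|_{L^2(J)} .$$

Also $\int_J\omega\eta^3\le m\sup_J\omega(\eta^+)^2$. Summing over intervals that tile $\{|x|\ge R\}$, we obtain

$$\int\omega\eta^3\le3m\int\omega\eta^2+12m^2\int\omega|u_x|^2+CmR^{-2}Y .$$

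For large $R$ and small $\epsilon$ we have $12m^2\le1$ and $3m\le\frac14\le\sigma-\frac12$. The first two terms on the right are then absorbed in (C4).

The last integral in (C4) obeys

$$\left|\int\chi''''\eta\right|=\left|\int\chi''''\rho\right|\le CR^{-2}\cdot Rm\le CR^{-2},\qquad c^2\left|\int\chi''\eta\right|\le C\epsilon\sqrt{RY}\le R^{-2}Y .$$

Since $Y>1$, we conclude that for every weight

$$I_{zz}\le4E-(1-CR^{-2})Y\le-c_2R^{-7/4}+C'R^{-2}+o(1)<0 .$$

Hence $I_z\le-c_1R^{-5/4}$ and $I\le C_1R$ on $[0,z_1]$.

These two bounds improve (C6). First, (C3) gives $m\le C_2/R$. Second, the Cauchy–Schwarz inequality and $\chi'^2\le4\chi$ give

$$\int\frac{j^2}{\rho}\ge\frac{I_z^2}{4I}\ge\frac{9c_2^2}{\pi}R^{-7/2}.$$

In (C2) we have $2E-\frac\pi4(b^2-\epsilon^2)=o(1)$ and $Y>\pi/2>\pi b/2$. Therefore

$$Y\ge\frac\pi2+3c_2R^{-7/4}-o(1)\ge\frac\pi2+2c_2R^{-7/4}.$$

By continuity, (C6) holds as long as the solution exists.

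On that whole interval, $0\le I\le C_1R-c_1R^{-5/4}z$. The solution therefore cannot continue beyond $z=(C_1/c_1)R^{9/4}$, and it collapses. Adding the distance in Eq. (9) proves Result 3.

## Appendix D: Decay without collapse

We use a potential-well argument [20]. The momentum is followed through zeros of the field modulo $2\pi\epsilon$, as in [21]. Define

$$\tilde M=M_a+2\,\mathrm{Im}\int\bar wA_x+\mathrm{Im}\int\bar ww_x .$$

This quantity is conserved, since $d\tilde M/dz=\int\partial_x(W-\frac12|u_x|^2)\,dx=0$. Moreover $\tilde M-M_a=\int(j-j_A)\,dx$ as an improper integral, where $j_A$ is the current of $A$.

If $u$ has no zeros, then $M=\int(j-\epsilon\phi_x)\,dx$, and the phase jumps of $u$ and $A$ differ by a multiple of $2\pi$. Hence

$$M-\tilde M\in2\pi\epsilon\,\mathbb Z. \tag{D1}$$

The action $S=E-v\tilde M$ is conserved and satisfies $S(A+w)=S_a+\langle Lw,w\rangle+O(\|w\|^3)$. The actions of the antidark and dark solitons are

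$$S_a=2\int_{\sqrt\epsilon}^{\sqrt{\rho_a}}\sqrt{2U}\,dr,\qquad S_d=2\int_{\sqrt{\rho_m}}^{\sqrt\epsilon}\sqrt{2U}\,dr .$$

Their difference is elementary:

$$S_a-S_d=\int_{\eta_m}^{\eta_a}\frac{\eta\sqrt{(\eta_a-\eta)(\eta-\eta_m)}}{\epsilon+\eta}\,d\eta=\frac\pi4(\beta-2v)\left(v-a+\tfrac12\right).$$

Thus (10) is equivalent to $S_a\le S_d$.

Suppose that $u$ has no zeros and $\eta_m\le\eta\le\eta_a$, so that $U\ge0$. Apply (B1) with both signs of $v$, and use $\frac12r_x^2+U\ge|r_x|\sqrt{2U}$. This gives

$$E-v|M|\ge S_a\ \ \text{if }\max\eta=\eta_a,\qquad E-v|M|\ge S_d\ \ \text{if }\min\eta=\eta_m. \tag{D2}$$

**The inputs.** The cone in Result 4 contains $p$. For any $w_1$ in it, step 4 of Appendix B forces $\Gamma_-(w_1)>0$, and hence $\langle Lw_1,p\rangle<0$. The form is then negative on the segment from $p$ to $w_1$, so (B2) gives $\ell(w_1)>0$.

For small $\delta$, both inputs $A\pm\delta w_1$ therefore have $S<S_a$. Their peak intensities lie above and below $\rho_a$, respectively.

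**Condition (10), with $v>0$.** Here $\rho_m>0$ and $\eta_m<0$. The input $A-\delta w_1$ satisfies $\eta_m<\eta<\eta_a$. Up to the first distance at which either bound is reached, the field has no zeros, so $M=\tilde M$ by (D1) and continuity. At that distance (D2) would give $S\ge S_a$, which is impossible. Neither bound is ever reached.

**Condition (11).** For small $\delta$, both inputs have $E<E_*$ and $|\tilde M|<\pi\epsilon$. Suppose that $\max\eta=\eta_a$ at some $z$. Then $W\ge0$ everywhere, because $\eta_a\le\sigma$. There are two possibilities.

- If $\inf\eta\le\eta_m$, then $E\ge\int|r_x|\sqrt{2W}\,dx\ge E_*$, a contradiction.
- Otherwise $u$ has no zeros, and (D1) gives $|M|\ge|\tilde M|$. Then (D2) gives $S\ge S_a$, again a contradiction.

The peak intensity therefore never crosses $\rho_a$. At $v=0$ we have $M_a=0$ and $E(A)=S_a<S_a+S_d=E_*$. So (11) holds at $v=0$ and, by continuity, for small $v$.

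Under either condition, the solution that starts below $\rho_a$ stays below it and hence exists for all $z$. This proves Result 4.
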